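\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{definition}[lemma]{DEFINITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{remark}[lemma]{REMARK}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\ov}{\overline}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title{\bf Solution regularity, vertex singularities and co-normal derivatives
for elliptic systems on convex domains}
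\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\\
For Hermitian strongly elliptic systems on a Lipschitz domain, the Dirichlet and Neumann problems are well posed in $H^s(\Omega)$, $\frac12<s<\frac32$. It is proved that, in every sufficiently high dimension, convexity of the domain does not improve the bound $\frac32$ at all. There is a bounded convex domain on which, for each $\ve>0$, a real symmetric system with constant coefficients and smooth data has a solution outside $H^{\frac32+\ve}(\Omega)$. For systems with sector angle $\theta$, the exact threshold on this domain is $\frac32-\frac\theta\pi$. In these dimensions the upper exponents $2(n-1)/(n-3)$ and $2$ of the $L_p$ theory on Lipschitz domains are already sharp for convex polytopes. The proofs rest on a two-sided estimate, valid for every convex cone in dimension $n\ge3$, of the least singular exponent of Hermitian systems in terms of a geometric constant of the cone.

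\medskip
\noindent{\bf Keywords}. Elliptic systems, Convex domains, Sobolev spaces, Singular exponents, Co-normal derivatives, Tube domains.

\section{Introduction}

The weak boundary value problems for a second order elliptic system on a Lipschitz domain $\Omega\subset\R^n$ are naturally posed in $H^s(\Omega)$, $\frac12<s<\frac32$. Traces and co-normal derivatives in this range were analysed in \cite{M1,M2}. The upper bound matters because for $s>\frac32$ the co-normal derivative is an ordinary trace, while below it a generalized definition is needed. For Hermitian systems, well-posedness in the whole range goes back to \cite{Sav,Agr}. For real symmetric systems with constant coefficients there is also an $L_2$ theory with non-tangential estimates \cite{DKV,Gao}. When $n\ge4$, it extends to $2-\ve<p<\frac{2(n-1)}{n-3}+\ve$ for the Dirichlet problem and to the dual range for the Neumann problem \cite{Sh1,Sh2}. The sharp ranges are listed as an open question in \cite{GS}.

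Convexity is the classical hypothesis that takes one beyond these bounds without any smoothness of the boundary. It gives $H^2$ regularity for the Laplacian \cite[Chapter 3]{Gr} and bounded second derivatives for the clamped plate \cite{MM}, and it enlarges the $L_p$ range for a Neumann problem for the Stokes system \cite{GS,MP}. These results use identities special to the operator. In plane angles, however, convexity improves the singular exponents of the Dirichlet problem for all Hermitian systems \cite[Chapter 8]{KMR}. One may therefore expect that in each dimension convex domains give some gain over $\frac32$ that is common to all Hermitian systems.

In this paper we show that this is false. Let $\A_\theta$, $0\le\theta<\pi/2$, be the class of systems with constant coefficients whose coefficient matrix has positive definite real part and numerical range in the sector $|\arg z|\le\theta$. The Hermitian ones form $\A_0$. On every bounded convex domain, the Dirichlet and Neumann problems for $\A_\theta$ are well posed in $H^s(\Omega)$ if
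\begin{equation}\label{range}
|s-1|<\frac12-\frac\theta\pi .
\end{equation}
Our main result, Theorem~\ref{main}, is that {\em for every $n\ge10^6$ there is a single bounded convex domain on which the bound in \eqref{range} is exact for every $\theta$}, even for real coefficients and right hand sides from $\D(\Omega)$. Convex polytopes come arbitrarily close to the same bound. The number of equations depends on the required accuracy. We have not optimized the dimension, and we do not know the least one in which the result holds.

The gain that a given convex cone $K$ provides can be described in every dimension. We introduce a constant $c(K)\in[0,\frac12]$, which is a holomorphic analogue of the depth of a centre point. Let $\sigma_0(K)$ be the infimum of $\Re\mu>0$ over all non-constant homogeneous solutions in $K$, of degree $1-\frac n2+\mu$, of all Hermitian systems. Theorems \ref{upper} and \ref{lower} give
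\begin{equation}\label{two}
\frac1{2(1-c(K))}\le\sigma_0(K)\le\frac1{2(1-2c(K))}.
\end{equation}
The left inequality refines the bound $\Re\mu\ge\frac12$ of Kozlov and Maz'ya, see \cite{KMR}. By \eqref{two}, there is a uniform gain at the vertex if and only if $c(K)>0$. The constant equals $\frac12$ for a circular cone and $\frac1n$ for an orthant, and it is exponentially small in $n$ for the cone over a cube. For the self-similar cone of Theorem~\ref{cone} it is zero.

Section~\ref{S2} is geometric. It introduces $c(K)$ and constructs a cone for which it vanishes. In Section~\ref{S3} we build systems with prescribed singular exponents and prove \eqref{two}. Section~\ref{S4} applies these results to bounded domains, to the canonical co-normal derivative and to the $L_p$ problems. A standard fact on binary codes is proved in the Appendix.

\section{Convex cones and holomorphic centres}\label{S2}

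\subsection{Notations}
Throughout, $n\ge3$. We write $\zeta\cdot x=\sum\zeta_ix_i$, and $(p,q)=p\cdot\bar q$ for the Hermitian product. A {\em cone} is a non-empty open convex cone $K\subset\R^n$ whose closure contains no line. We put
$$
S=K\cap\Sp,\qquad K^*=\{\xi\in\R^n:\ \xi\cdot x>0\ \ \forall x\in\ov S\},\qquad T=K^*+i\R^n .
$$
If $\zeta\in T$ and $x\in\ov S$, then $\Re\zeta\cdot x>0$, and we use the principal branches of the argument, logarithm and powers of $\zeta\cdot x$. The maximum and minimum of $\arg(\zeta\cdot x)$ over $x\in\ov S$ are denoted by $\vt_+(\zeta)$ and $\vt_-(\zeta)$. The $\ell_1$ and $\ell_\infty$ norms of vectors are $|\cdot|_1$ and $|\cdot|_\infty$, the coordinate vectors are $e_i$, and $\E$ is the average over a finite set.

\subsection{Holomorphic centres and their estimates}

\begin{definition}\label{centre}
Let $0\le c\le\frac12$. A function $\vp$ holomorphic in $T$ is a {\em $c$-centre} of $K$ if it is real on $K^*$, satisfies $\vp(t\zeta)=\vp(\zeta)+\log t$ for $t>0$, and
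$$
\Big|\Im\vp-\frac{\vt_++\vt_-}2\Big|\le\Big(\frac12-c\Big)\pi\quad\text{in }T .
$$
The supremum of those $c$ for which a $c$-centre exists is denoted by $c(K)$.
\end{definition}

Thus $e^{\vp(\zeta)}$ is a holomorphic choice of a point near the bisector of the plane sector $\zeta\cdot K$. For $x\in K$, the function $\log(\zeta\cdot x)$ is a $0$-centre. By analytic continuation, any centre satisfies $\vp(\bar\zeta)=\ov{\vp(\zeta)}$, and its homogeneity extends to complex $t$ as long as $t\zeta$ stays in $T$. In particular, its boundary value at $\pm i\xi$, $\xi\in K^*$, is $\vp(\xi)\pm i\pi/2$.

\begin{lemma}\label{rep}
Let $\vp$ be a $c$-centre, $\xi\in K^*$, $\eta\in\R^n$, and let $b_+$, $b_-$ be the maximum and minimum of $\eta\cdot x/\xi\cdot x$ on $\ov S$. There is a function $R$, $c\le R\le1-c$, such that
\begin{equation}\label{rep1}
\vp(w\xi+i\eta)=\vp(\xi)+\log(w+ib_-)+i\int_{b_-}^{b_+}\frac{R(b)\,db}{w+ib},\qquad \Re w>0 .
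\end{equation}
If $b_-\le0\le b_+$, then $-\vp(\xi+t\eta)=\sum_{p\ge0}t^pF_p(\eta)$ for $|t|\max|b_\pm|<1$, where
\begin{equation}\label{rep2}
F_p(\eta)=(-1)^p\int_{b_-}^{b_+}b^{p-2}|b|\,\tilde R(b)\,db\quad\text{for }p\ge2,\qquad c\le\tilde R\le1-c .
\end{equation}
\end{lemma}
\begin{proof}
We have $\vt_\pm(w\xi+i\eta)=\arg(w+ib_\pm)$. The function $\vp(w\xi+i\eta)-\vp(\xi)-\log(w+ib_-)$ has bounded imaginary part and tends to zero as $w\to+\infty$. Consider the boundary value of this imaginary part at $w=-ib$. If $b\notin[b_-,b_+]$, it is zero, because $\eta-b\xi\in\pm K^*$. For almost all $b\in(b_-,b_+)$ it lies in $[c\pi,(1-c)\pi]$, because $\vt_\pm\to\pm\pi/2$ there. The Schwarz formula gives \eqref{rep1}. Putting $t=i/w$ and continuing analytically, we obtain
\begin{equation}\label{rep3}
\vp(\xi+t\eta)=\vp(\xi)+\log(1+tb_-)+\int_{b_-}^{b_+}\frac{tR(b)\,db}{1+tb}.
\end{equation}
Expansion in $t$ gives \eqref{rep2}, with $\tilde R=R$ for $b>0$ and $\tilde R=1-R$ for $b<0$.
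\end{proof}

By \eqref{rep2}, the second derivative of $\vp$ controls all the higher ones. Properties of this kind are familiar for barrier functions in convex optimization, cf. \cite{Gu,HSF}. We combine \eqref{rep2} with the fact that a homogeneous polynomial bounded on an $\ell_1$ ball is small, on average, at vectors whose mass is spread over many coordinates. Points of $\R^{k+1}$ are written as $\xi=(\xi_0,\xi')$, $\xi'\in\R^k$.

\begin{lemma}\label{flat}
Let $P$ be a homogeneous polynomial of degree $p$ on $\R^{k+1}$ such that $|P(\xi)|\le|\xi|_1^p$. Let $\Gamma\subset\{-1,1\}^k$ be a set on which any $p$ or fewer coordinates are independent and have mean zero. Then, for $v\in\R^{k+1}$ and $0\le\beta\le1$,
$$
\big|\E_{g\in\Gamma}\,P\big(v+(0,\beta g/k)\big)\big|\le e^p\big(|v|_1+\sqrt{p/k}\,\big)^p .
$$
\end{lemma}
\begin{proof}
By the polarization formula, the entries of the symmetric $p$-linear form of $P$ have modulus at most $p^p/p!\le e^p$. For $q\le p$, the averages $\E\, g_{i_1}\cdots g_{i_q}$ are non-negative and are the same as for independent signs. Let $\Sigma$ be a sum of $k$ independent signs. Expanding the form, we obtain the bound
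$$
e^p\sum_{q=0}^p\binom pq|v|_1^{p-q}k^{-q}\,\E\,\Sigma^q .
$$
It remains to use Khintchine's inequality, $\E\,\Sigma^q\le(pk)^{q/2}$.
\end{proof}

\begin{lemma}\label{examples}
(i) If $K$ is polyhedral with $N$ edges, then $c(K)\ge1/N$. For an orthant, $c(K)=1/n$.

(ii) For a circular cone, $c(K)=\frac12$.

(iii) For $K=\{x:\ x_n>\max_{i<n}|x_i|\}$ we have $2^{1-n}\le c(K)\le e^{-\lfloor(n-1)/41\rfloor}$.
\end{lemma}
\begin{proof}
(i) Take $\vp=N^{-1}\sum_j\log(\zeta\cdot x_j)$, where the $x_j$ span the edges. Both $\vt_+$ and $\vt_-$ occur among the $N$ arguments, so this is a $1/N$-centre. For the orthant and any $c$-centre, \eqref{rep3} gives $\partial_j\vp(1,\dots,1)\ge c$. By homogeneity these $n$ numbers add up to $1$.

(ii) After a linear change of variables, $K^*$ is a component of the set where $Q(\xi)=\xi_n^2-\sum_{i<n}\xi_i^2$ is positive. Since $Q(\xi+i\eta)=Q(\xi)(1+ib_+)(1+ib_-)$, we can take $\vp=\frac12\log Q$.

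(iii) The lower bound follows from (i). Put $k=n-1$, $\xi=e_n$ and $\eta=(\eta',0)$, $|\eta'|_1=1$. Then $b_\pm=\pm1$, and \eqref{rep2} gives $2c/p\le F_p(\eta)\le2/p$ for even $p\ge2$. Lemma~\ref{flat} with $\Gamma=\{-1,1\}^k$ yields $c\le(e^2p/k)^{p/2}$. For $k\ge41$ take $p=2\lfloor k/41\rfloor$; for smaller $k$ there is nothing to prove.
\end{proof}

\subsection{A cone with $c(K)=0$}

In Lemma~\ref{examples}(iii) the averaging is used once. We now arrange for it to be repeated at every scale, while the dimension stays fixed.

\begin{theorem}\label{cone}
Let $n\ge10^6$. There are polyhedral cones $K_1\subset K_2\subset\dots$ in $\R^n$ and a cone $K_\infty$ containing them, such that $c(K_J)\le2^{3-J}$ and $c(K_\infty)=0$.
\end{theorem}
\begin{proof}
Put $k=n-2$. By Lemma~\ref{code}, there is a set $\Gamma=-\Gamma\subset\{-1,1\}^k$ whose distinct elements differ in at least $k/10$ places, and on which any $k/10$ or fewer coordinates are independent with mean zero.

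\paragraph{Step (i)} We first define the cones. For $g\in\Gamma$ consider the affine contraction of $\R^{k+1}$,
$$
B_g\xi=q_g+\Big(\frac{\xi_0}{100}+\frac{g\cdot\xi'}{25},\ \frac{\xi'}{25}\Big),\qquad q_g=\Big(0,\ 0.99\,\frac gk\Big).
$$
For a word $w=g^1\dots g^j$ in the alphabet $\Gamma$, of length $|w|=j\ge0$, put
$$
B_w=B_{g^1}\circ\dots\circ B_{g^j},\qquad \ell_\emptyset(\xi)=1+\xi_0,\qquad \ell_w=100^{-j}\,\ell_\emptyset\circ B_w^{-1}.
$$
Let $\mathcal O(q,r)$ be the open $\ell_1$ ball with centre $q$ and radius $r$. Let $U$ be the convex hull of $\mathcal O(0,\frac12)$ and of all the balls $\mathcal O(q_g,\frac1{200})$. This set is open and symmetric. We claim that
\begin{equation}\label{pos}
\ell_{w'}>0\ \text{ on } B_w(U)\quad\text{for all words } w,w'.
\end{equation}

Write $\ell_w(\xi)=y_w+\xi_0-z_w\cdot\xi'$. Then $y_\emptyset=1$, $z_\emptyset=0$, and the relation $\ell_{gw}\circ B_g=\ell_w/100$ means that
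$$
z_{gw}=g+\frac{z_w}4,\qquad \ell_{gw}(\xi)=\frac{y_w}{100}+\xi_0-z_{gw}\cdot\Big(\xi'-0.99\,\frac gk\Big).
$$
By induction, $|z_w|_\infty\le\frac43$, $\ g_i(z_{gw})_i\ge\frac23$ for all $i$, and $y_w\ge\frac23$. Thus every $\ell_w$ has Lipschitz constant at most $\frac43$ in the $\ell_1$ norm, and
$$
\ell_w(0)\ge\frac23,\qquad \ell_{gw}(q_g)\ge\frac2{300},\qquad
\ell_{hw}(q_g)\ge0.99\,\frac{z_{hw}\cdot(h-g)}k\ge0.99\cdot\frac2{15}\quad(h\ne g).
$$
Also $\ell_\emptyset(q_g)=1$. Hence all the $\ell_w$ are positive on $U$, and $\ell_w>0$ on $\mathcal O(q_g,0.099)$ whenever $w$ does not begin with $g$.

The linear part of $B_g$ has norm $0.08$, so $B_g$ maps $\mathcal O(0,1.1)\supset U$ into $\mathcal O(q_g,0.088)\subset\mathcal O(0,1.1)$. In \eqref{pos} we may cancel the common initial part of $w$ and $w'$. After that either $w$ is empty, or $w$ begins with some $g$ and $w'$ does not. Both cases have been covered, which proves \eqref{pos}.

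Define $x_w\in\R^n$ by $\ell_w(\xi)=(\xi,1)\cdot x_w$. For $1\le J\le\infty$, let $K_J$ be the interior of the convex cone generated by $x_*=(0,\dots,0,1)$ and by the $x_w$ with $|w|\le J$. These vectors span $\R^n$, since $\Gamma$ spans $\R^k$. By \eqref{pos} and the openness of $U$, we have $B_w(U)\times\{1\}\subset K_J^*$ for every $w$. In particular, $\ov{K_J}$ contains no line.

\paragraph{Step (ii)} Let $\vp$ be a $c$-centre of $K_J$. For $j\ge0$ define
$$
F^j(\xi)=-\E_{|w|=j}\,\vp(B_w\xi,1),\qquad\xi\in U .
$$
Then $F^{j+1}=\E_g\,F^j\circ B_g$ on the ball $|\xi|_1\le\frac1{32}$, which each $B_g$ maps into $U$. Any direction $(\eta,0)$ is orthogonal to $x_*$, so $b_-\le0\le b_+$ for it and \eqref{rep2} applies. Hence $F^j$ is convex. Let $F^j_p$ be its homogeneous Taylor polynomials at the origin. If $t\eta\in U$ for $|t|<r$, then $\max|b_\pm|\le1/r$ for every term of the average. Therefore the Taylor series represents $F^j(t\eta)$ for $|t|<r$, and
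\begin{equation}\label{sc}
|F^j_p(\eta)|\le r^{2-p}F^j_2(\eta)\quad(p\ge2),\qquad F^j_p\ge0\quad(p\ge2\text{ even}).
\end{equation}
Put $M_j=\max_{0\le i\le k}F^j_2(e_i)$. Since $F_2^j$ is a non-negative quadratic form, $F^j_2(\eta)\le M_j|\eta|_1^2$. From \eqref{rep2} we get $M_0\le4$. On the other hand, $\ell_w(B_w(te_0))=100^{-|w|}(1+t)$, so $b_+\ge1$ in the direction corresponding to $e_0$ if $|w|\le J$. Hence
\begin{equation}\label{Mlow}
M_j\ge c/2\quad\text{for } j\le J .
\end{equation}

\paragraph{Step (iii)} We show that $M_{j+1}\le M_j/2$. Together with \eqref{Mlow} and $M_0\le4$, this proves the theorem.

Let $H=F^j-F^j_0-F^j_1$, which is convex and non-negative on $U$. By \eqref{sc} for $F^{j+1}$,
\begin{align*}
32^{-2}F^{j+1}_2(e_i)&\le\tfrac12\big[F^{j+1}(e_i/32)+F^{j+1}(-e_i/32)\big]-F^{j+1}(0)\\
&\le\tfrac12\,\E_g\big[H(B_g(e_i/32))+H(B_g(-e_i/32))\big].
\end{align*}
Here $B_g(\pm e_i/32)$ equals $q_g\pm(e_i+g_ie_0)/800$ if $i\ge1$, and $q_g\pm e_0/3200$ if $i=0$. By convexity,
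\begin{equation}\label{rec}
M_{j+1}\le1024\max_{|v|_1\le1/400}\E_g\,H(q_g+v),
\end{equation}
where $v$ does not depend on $g$.

Fix such a $v$. The point $\eta=q_g+v$ satisfies $|\eta|_1<1$ and $\pm\frac{401}{400}\eta\in\mathcal O(\pm q_g,\frac1{200})\subset U$. Thus $H(\eta)=\sum_{p\ge2}F_p^j(\eta)$, and by \eqref{sc},
$$
\sum_{p>8000}|F^j_p(q_g+v)|\le401\Big(\frac{401}{400}\Big)^{-7999}M_j\le10^{-6}M_j .
$$
For the other terms, \eqref{sc} with $r=\frac12$ gives $|F^j_p(\xi)|\le2^{p-2}M_j|\xi|_1^p$. Since $k\ge999^2$ and $k/10\ge8000$, Lemma~\ref{flat} gives
$$
|\E_g\,F^j_p(q_g+v)|\le\frac{M_j}4\Big[2e\Big(\frac1{400}+\frac{\sqrt p}{999}\Big)\Big]^p,\qquad 2\le p\le8000 .
$$
The expression in square brackets is less than $0.041$ for $p\le25$, and less than $0.51$ for $p\le8000$. Consequently,
$$
\E_g\,H(q_g+v)\le\Big(\frac{0.041^2}{4\cdot0.959}+\frac{0.51^{26}}{4\cdot0.49}+10^{-6}\Big)M_j\le4.4\cdot10^{-4}M_j\le\frac{M_j}{2048}.
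$$
Substitution in \eqref{rec} finishes the proof.
\end{proof}

\section{Singular exponents of elliptic systems in convex cones}\label{S3}

\subsection{PDE systems and homogeneous solutions}
Let $0\le\theta<\pi/2$. A square matrix $a$ is called {\em $\theta$-sectorial} if $(ap,p)\ne0$ and $|\arg(ap,p)|\le\theta$ for all complex $p\ne0$. The inverse and the adjoint of such a matrix are also $\theta$-sectorial. The class $\A_\theta$ consists of the operators
$$
Au=-\sum_{i,j=1}^n\partial_i(a_{ij}\partial_ju),\qquad a_{ij}\in\C^{m\times m},\quad m\ge1,
$$
with a constant $\theta$-sectorial $mn\times mn$ matrix $a=\{a_{ij}\}$. The associated form is $\Phi(u,v)=\int(a\nabla u,\nabla v)\,dx$, and the Neumann condition is the natural one for $\Phi$. Every statement below holds for the Dirichlet problem and for the Neumann problem, taken separately. The letter $V$ stands for $H^1_0$ in the first case and for $H^1$ in the second.

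For $\mu\in\C$ put
$$
\lambda=1-\frac n2+\mu,\qquad\lambda'=1-\frac n2-\bar\mu .
$$
Extend $u,v\in V(S)$ to $K$ as homogeneous functions of degrees $\lambda$ and $\lambda'$, respectively. The usual operator pencil $\mathfrak A(\mu):V(S)\to V(S)^*$, cf. \cite{KMR}, is given by
$$
\mathfrak A(\mu)[u,v]=\int_S(a\nabla u,\nabla v)\,dS .
$$
It is polynomial in $\mu$. Its principal part is coercive, so it is Fredholm of index zero. If $\phi\in V(K)$ has compact support in $\ov K\setminus\{0\}$, then polar coordinates give
\begin{equation}\label{mellin}
\Phi(u,\phi)=\mathfrak A(\mu)[u,v],\qquad v(x)=\int_0^\infty t^{-\lambda'}\phi(tx)\,\frac{dt}t ,
\end{equation}
and every $v\in V(S)$ arises in this way. Hence the kernel of $\mathfrak A(\mu)$ consists of the homogeneous weak solutions of degree $\lambda$.

\begin{definition}
A number $\mu$ with $\Re\mu>0$ is an {\em exponent} of $A$ in $K$ if $\ker\mathfrak A(\mu)$ contains a function $u$ with $\nabla u\not\equiv0$ in $K$. The infimum of $\Re\mu$ over all exponents of all $A\in\A_\theta$ is denoted by $\sigma_\theta(K)$.
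\end{definition}

Fix a real $\chi\in\D(\R^n)$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and put $\chi_\rho(x)=\chi(x/\rho)$.

\begin{lemma}\label{dual}
Let $\mu$ be an exponent of $A$. There is a non-zero $u^*\in V(S)$, homogeneous of degree $\lambda'$, such that $\Phi(\phi,u^*)=0$ for all $\phi\in V(K)$ with compact support in $\ov K\setminus\{0\}$. In the Neumann case it can be chosen so that also $\Phi(\chi_\rho b,u^*)=0$ for all $b\in\C^m$ and $\rho>0$.
\end{lemma}
\begin{proof}
The kernels of $\mathfrak A(\mu)$ and of its adjoint have the same dimension, which gives the first claim. In the Neumann case $\Phi(\chi_\rho b,u^*)$ is independent of $\rho$ by the equation, and is proportional to $\rho^{-\lambda}$ by scaling. So it vanishes if $\lambda\ne0$. If $\lambda=0$, the kernel contains the constants and a non-constant solution. Its dimension then exceeds $m$, and we can impose $m$ linear conditions on $u^*$.
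\end{proof}

\subsection{Systems with prescribed exponents}

We use nearly degenerate systems whose solutions are governed by finitely many complex plane waves. For $\zeta,\zeta'\in T$ put
$$
k^\mu_\zeta(x)=(\zeta\cdot x)^{\mu-n/2},\qquad G_\mu(\zeta,\zeta')=\big(k^\mu_\zeta,\,k^{-\bar\mu}_{\zeta'}\big)_{L_2(S)} .
$$
The function $G_\mu(\zeta,\zeta')$ is holomorphic in $\mu$ and $\zeta$, and anti-holomorphic in $\zeta'$.

\begin{lemma}\label{realize}
To each $\zeta\in T$ one can assign a countable set $\mathcal E(\zeta)\subset\C$ with the following property. Let $\zeta_1,\dots,\zeta_N\in T$, and let $C$ be a $\theta$-sectorial $N\times N$ matrix. Let $\mu_0$ be a non-real zero of
$$
\Delta(\mu)=\det\big\{C_{lj}\,G_\mu(\zeta_j,\zeta_l)\big\}_{l,j=1}^N
$$
such that $\Re\mu_0>0$ and $\mu_0\notin\bigcup_j\mathcal E(\zeta_j)$. Then $\mu_0$ is a limit of exponents of systems from $\A_\theta$.
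\end{lemma}
\begin{proof}
For imaginary $\mu$, the quadratic form of the matrix in $\Delta$ at $w\in\C^N$ equals $\int_S(Cp,p)\,dS$, where $p_j=w_jk^\mu_{\zeta_j}$. It does not vanish for $w\ne0$. Hence $\Delta\not\equiv0$, and $\mu_0$ is an isolated zero.

\paragraph{Step (i)} We recall a standard perturbation argument. Let $\mathfrak B(\mu)$ and $\mathfrak D(\mu)$ be holomorphic pencils near $\mu_0$. Suppose that $\mathfrak B(\mu)$ is Fredholm of index zero, and that its kernel and the kernel of its adjoint have bases $f_j(\mu)$ and $f^*_l(\mu)$, $1\le j,l\le N$. Suppose also that $\det\{\mathfrak D(\mu)[f_j,f_l^*]\}$ has an isolated zero at $\mu_0$. Then for small $\ve>0$ the operator $\mathfrak B(\mu_\ve)+\ve\mathfrak D(\mu_\ve)$ has a non-trivial kernel, for some $\mu_\ve\to\mu_0$.

Indeed, choose operators $R_\pm$ of rank $N$ so that
$$
\begin{pmatrix}\mathfrak B+\ve\mathfrak D&R_-\\R_+&0\end{pmatrix}^{-1}=\begin{pmatrix}E&E_+\\E_-&E_0\end{pmatrix}
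$$
exists near $(\mu,\ve)=(\mu_0,0)$. The kernels of $\mathfrak B+\ve\mathfrak D$ and of the $N\times N$ matrix $E_0$ are isomorphic. At $\ve=0$, therefore, $E_0=0$, the range of $E_+$ is $\ker\mathfrak B$, and the kernel of $E_-$ is the range of $\mathfrak B$. Thus $E_0/\ve$ is holomorphic. At $\ve=0$ it equals $-E_-\mathfrak DE_+$, whose determinant has an isolated zero at $\mu_0$. Hurwitz's theorem gives the claim.

\paragraph{Step (ii)} Consider the Neumann problem. Let $\Pi_\zeta$ be the orthogonal projector of $\C^n$ onto $\zeta^\perp=\{p:(p,\zeta)=0\}$. For $u=(u_1,\dots,u_N)$ put $(Du)_j=|\zeta_j|^{-2}(\nabla u_j,\zeta_j)$. The form
\begin{equation}\label{formN}
\int\Big[\sum_j(\Pi_{\zeta_j}\nabla u_j,\nabla v_j)+\ve\,(CDu,Dv)\Big]dx
\end{equation}
defines a system from $\A_\theta$. Its pencil is $\mathfrak B+\ve\mathfrak D$, where $\mathfrak B$ is the direct sum of the scalar pencils $\mathfrak B_\zeta(\mu)[u,v]=\int_S(\Pi_\zeta\nabla u,\nabla v)\,dS$, $\zeta=\zeta_j$.

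For $x\in\ov S$, the projector $\Pi_\zeta$ is injective on $\{p\in\C^n:p\cdot x=0\}$, since $\zeta\cdot x\ne0$. Hence the principal part of $\mathfrak B_\zeta$ is coercive, and $\mathfrak B_\zeta(\mu)$ is Fredholm of index zero. Its kernel contains $(\zeta\cdot x)^\lambda$, and the adjoint kernel contains $(\zeta\cdot x)^{\lambda'}$.

For imaginary $\mu$ we have $\lambda'=\lambda$, so an element of the kernel satisfies $\Pi_\zeta\nabla u=0$. Euler's identity then gives $\nabla u=\lambda u\zeta/(\zeta\cdot x)$, that is, $u$ is a multiple of $(\zeta\cdot x)^\lambda$. The kernel dimension of a holomorphic Fredholm family is constant outside a discrete set \cite[Section XI.8]{GGK}. It therefore equals one outside a discrete set, which we take as $\mathcal E(\zeta)$. On the above bases, $\mathfrak D[f_j,f^*_l]=\lambda\ov{\lambda'}\,C_{lj}G_\mu(\zeta_j,\zeta_l)$, and Step (i) applies. The resulting solution is not constant, since its degree is not real.

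\paragraph{Step (iii)} Consider the Dirichlet problem. Now each $u_j$ is a vector field with values in $\zeta_j^\perp$, so that $m=N(n-1)$. Put $\dv u=(\dv u_1,\dots,\dv u_N)$. The form
\begin{equation}\label{formD}
\int\big[(\nabla u,\nabla v)+\ve^{-1}(C^{-1}\dv u,\dv v)\big]dx
\end{equation}
defines a system from $\A_\theta$. As in nearly incompressible elasticity, introduce the pressure $p=\ve^{-1}C^{-1}\dv u$. The pencil of \eqref{formD} has a non-trivial kernel exactly when $\mathfrak B+\ve\mathfrak D$ does, where $\mathfrak D=-\int_S(Cp,q)\,dS$ and $\mathfrak B$ is the direct sum of the pencils
$$
\mathfrak B_\zeta(\mu)[(u,p),(v,q)]=\int_S\big[(\nabla u,\nabla v)+p\,\ov{\dv v}+\dv u\ \bar q\,\big]dS
$$
on $H^1_0(S;\zeta^\perp)\times L_2(S)$. Here $p$ and $q$ are extended with degrees $\lambda-1$ and $\lambda'-1$.

Up to terms of order zero, $\dv u$ is the surface divergence of the tangential part of $u$. No $x\in\ov S$ belongs to $\zeta^\perp$, so taking the tangential part is an isomorphism of $\zeta^\perp$ onto the complexified tangent space at $x$. On the Lipschitz domain $S$, the surface divergence maps $H^1_0$ onto the $L_2$ functions with mean zero. Thus the principal part of $\mathfrak B_\zeta$ satisfies the inf-sup condition modulo constant pressures, just as for the Stokes system. The remaining terms are compact, so $\mathfrak B_\zeta(\mu)$ is Fredholm of index zero.

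If $p=k_\zeta^\mu$, then $\nabla p\cdot\bar v=0$ and $p\,\ov{\dv v}=\dv(p\bar v)$. The field $p\bar v$ has degree $1-n$ and vanishes on $\partial K$, so its divergence has zero integral over $S$. Hence $(0,k_\zeta^\mu)$ is in the kernel. In the same way, $(0,k_\zeta^{-\bar\mu})$ is in the adjoint kernel.

For imaginary $\mu$, an element of the kernel satisfies $\dv u=0$, and testing with $v=u$ gives $u=0$. By the averaging in \eqref{mellin}, $\Pi_\zeta\nabla p=0$ in $K$ in the sense of distributions, so $p$ is a multiple of $k_\zeta^\mu$. We define $\mathcal E(\zeta)$ as in Step (ii). Since $\mathfrak D[f_j,f_l^*]=-C_{lj}G_\mu(\zeta_j,\zeta_l)$, Step (i) applies again.
\end{proof}

If none of these systems has an exponent near $\mu$, a separation argument produces a holomorphic function. Its finite-dimensional part follows the idea of the criterion for diagonal stability of matrices in \cite{BBP}.

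\begin{lemma}\label{psi}
Let $Z_0$ be a countable dense subset of $T$ containing a point $\zeta_1\in K^*$. Let $\mu=\sigma+i\tau$, where $0<\sigma<\sigma_\theta(K)$, $\tau\ne0$ and $\mu\notin\bigcup_{\zeta\in Z_0}\mathcal E(\zeta)$. Then there is a function $\psi$, holomorphic and without zeros in $T$, such that
\begin{equation}\label{psi1}
\psi(t\zeta)=t^{-2\sigma}\psi(\zeta)\quad(t>0),\qquad \Re\big[e^{\pm i\theta}\psi(\zeta)G_\mu(\zeta,\zeta)\big]\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
Write $G=G_\mu$, $k_\zeta=k_\zeta^\mu$ and $k_\zeta^*=k_\zeta^{-\bar\mu}$. Since $G(\zeta_1,\zeta_1)>0$, the set $Z=\{\zeta\in Z_0:G(\zeta,\zeta_1)\ne0\}=\{\zeta_1,\zeta_2,\dots\}$ is dense in $T$.

Each of the families $k_\zeta$ and $k_\zeta^*$, $\zeta\in Z$, is complete in $L_2(S)$. Indeed, a function orthogonal to one of them is orthogonal to all its $\zeta$-derivatives at $\zeta_1$. Since the powers are not real, these derivatives span the polynomials in $x/(\zeta_1\cdot x)$, multiplied by a fixed continuous function without zeros on $\ov S$.

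Fix $N$. By Lemma~\ref{realize}, the linear map $C\mapsto\{\sum_lC_{lj}G(\zeta_j,\zeta_l)\}_{j=1}^N$ does not vanish on the convex set of $\theta$-sectorial matrices. Hence there are $\psi_1,\dots,\psi_N$, not all zero, such that $\Re\sum_{j,l}\psi_jC_{lj}G(\zeta_j,\zeta_l)\ge0$ on the closure of this set. Taking $C_{lj}=e^{\pm i\theta}w_j\bar w_l$, we get
\begin{equation}\label{accr}
\Re\Big[e^{\pm i\theta}\Big(\sum_jw_j\psi_jk_{\zeta_j},\ \sum_jw_jk^*_{\zeta_j}\Big)_{L_2(S)}\Big]\ge0\qquad\forall\,w\in\C^N .
\end{equation}
Adding the two inequalities shows that \eqref{accr} also holds without the factor $e^{\pm i\theta}$. In particular,
$$
\big|\psi_jG(\zeta_j,\zeta_1)+\ov{\psi_1G(\zeta_1,\zeta_j)}\big|^2\le4\,|\psi_jG(\zeta_j,\zeta_j)|\,|\psi_1G(\zeta_1,\zeta_1)| .
$$
It follows that $\psi_1\ne0$. After the normalization $|\psi_1|=1$, it also follows that each $\psi_j$ is bounded independently of $N$. A diagonal subsequence gives numbers $\psi_j=\psi(\zeta_j)$, $j\ge1$, that satisfy \eqref{accr} for every $N$.

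By \eqref{accr}, the map $k_\zeta^*+\psi(\zeta)k_\zeta\mapsto k_\zeta^*-\psi(\zeta)k_\zeta$ extends to a linear contraction $X$ of $L_2(S)$. Thus
\begin{equation}\label{cayley}
\psi(\zeta)(I+X)k_\zeta=(I-X)k_\zeta^*,\qquad\zeta\in Z .
\end{equation}
If $Xh=-h$, then $X^*h=-h$. This gives $h\perp k_\zeta^*$ for all $\zeta\in Z$, so $h=0$. Hence the holomorphic vector function $(I+X)k_\zeta$ has no zeros in $T$. Pairing \eqref{cayley} locally with a suitable fixed vector, we see that $\psi$ extends holomorphically to $T$. Then \eqref{cayley} and \eqref{accr} hold at all points of $T$, and they imply \eqref{psi1}.

Similarly, $Xh=h$ gives $h\perp\psi(\zeta)k_\zeta$ for all $\zeta$, and so $h=0$, because $\psi\not\equiv0$. Therefore the right hand side of \eqref{cayley} never vanishes, and neither does $\psi$.
\end{proof}

\subsection{Two-sided estimate of the exponents}

\begin{theorem}\label{upper}
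If $c(K)<\frac12$ and $0\le\theta<\pi/2$, then
$$
\sigma_\theta(K)\le\frac{\frac12-\frac\theta\pi}{1-2c(K)} .
$$
\end{theorem}
\begin{proof}
Fix $Z_0$ as in Lemma~\ref{psi}. Let $0<\sigma<\sigma_\theta(K)$ be such that the line $\Re\mu=\sigma$ misses all the sets $\mathcal E(\zeta)$, $\zeta\in Z_0$. This excludes only countably many $\sigma$, so it suffices to prove that $(1-2c(K))\sigma\le\frac12-\frac\theta\pi$. We may assume that $\sigma\ge\frac12-\frac\theta\pi$.

For $\tau<0$, write the function of Lemma~\ref{psi} as $\psi=\exp(-2\sigma\vp_\tau)$, where $\vp_\tau$ is holomorphic in the convex set $T$. Then $\vp_\tau(t\zeta)=\vp_\tau(\zeta)+\log t$. With $\vt=\arg(\zeta\cdot x)$, we have
$$
G_\mu(\zeta,\zeta)=\int_S|\zeta\cdot x|^{-n}e^{-2\tau\vt}e^{2i\sigma\vt}\,dS .
$$
As $\tau\to-\infty$, the weight $|\zeta\cdot x|^{-n}e^{-2\tau\vt}$ concentrates where $\vt$ is close to $\vt_+(\zeta)$. Hence $G_\mu(\zeta,\zeta)/|G_\mu(\zeta,\zeta)|\to e^{2i\sigma\vt_+(\zeta)}$ locally uniformly in $T$. By \eqref{psi1},
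$$
\operatorname{dist}\big(2\sigma(\vt_+-\Im\vp_\tau),\,2\pi\mathbb Z\big)\le\frac\pi2-\theta+o(1)
$$
locally uniformly. On a connected compact set, the nearest multiple of $2\pi$ is therefore constant when $|\tau|$ is large. By adding a constant to $\vp_\tau$, we make this multiple zero at $\zeta_1$ and make $\Re\vp_\tau(\zeta_1)=0$. The functions $\vp_\tau$ then have a locally uniformly convergent subsequence, whose limit $\vp_0$ satisfies
$$
|\Im\vp_0-\vt_+|\le\kappa:=\frac{\pi/2-\theta}{2\sigma}\quad\text{in }T .
$$
Since $\vt_+(\bar\zeta)=-\vt_-(\zeta)$, the function $\frac12\big[\vp_0(\zeta)+\ov{\vp_0(\bar\zeta)}\big]$ is a $c$-centre with $c=\frac12-\frac\kappa\pi$. Thus $1-2c(K)\le2\kappa/\pi$, as required.
\end{proof}

The converse estimate is not needed for the counterexamples. It shows that the vanishing of $c(K)$ is the only obstruction to a uniform gain at the vertex.

\begin{theorem}\label{lower}
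For every cone $K$, $\ \sigma_0(K)\ge\dfrac1{2(1-c(K))}$.
\end{theorem}
\begin{proof}
The bound $\sigma_0(K)\ge\frac12$ follows from Theorem~\ref{wp} and Lemma~\ref{bounded} below, whose proofs do not use the present theorem. So suppose that $\vp$ is a $c$-centre, $0<c<\frac12$, and that some $A\in\A_0$ has an exponent $\sigma+i\tau$ with
\begin{equation}\label{hyp}
2\sigma(1-c)<1 .
\end{equation}
In particular, $\sigma<1$. Take $u^*$ from Lemma~\ref{dual}, and let $v$ be $a^{1/2}\nabla u^*$ extended by zero to $\R^n$. This function is non-zero and homogeneous of degree $-\frac n2-\sigma+i\tau$. Its part $v_0$ in the unit ball is integrable, and the remainder $v_\infty$ satisfies $|x|^{\sigma'}v_\infty\in L_2$ for all $\sigma'<\sigma$.

\paragraph{Step (i)} We claim that
\begin{equation}\label{corr}
\int_{\R^n}\big(v(y),v(y+x)\big)\,dy=0\qquad\text{for } x\in K\cup(-K).
\end{equation}
Replacing $x$ by $-x$ conjugates the integral, so one sign suffices. Let $x\in K$.

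In the Dirichlet case, test the equation for $u^*$ with $\chi_R\cdot[(1-\chi_\rho)u^*](\cdot-x)$. In the Neumann case, use $\chi_R(1-\chi_\rho)\,u^*(\cdot+x)$. The term containing $\nabla\chi_R$ is $O(R^{-2\sigma})$. Since $u^*$ is smooth near $x$, the term containing $\nabla\chi_\rho$ is $O(\rho^{n/2-\sigma})$. For the latter estimate in the Neumann case, we first subtract the constant $u^*(x)$ from $u^*(\cdot+x)$, as Lemma~\ref{dual} permits. Letting $\rho\to0$ and $R\to\infty$ gives \eqref{corr}.

\paragraph{Step (ii)} The Laplace transform $F(\zeta)=\int e^{-\zeta\cdot x}v(x)\,dx$ is holomorphic in $T$ and homogeneous of degree $-\frac n2+\sigma-i\tau$. Fix a unit vector $d\in K^*$. Values at $i\xi$, $\xi\in\R^n$, will mean limits of the values at $\ve d+i\xi$ as $\ve\to+0$. For $F$ and $\vp$ these exist almost everywhere, and $F(i\xi)$ is the Fourier transform $\hat v(\xi)$. Put
$$
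N(\xi)=\sup_{\ve>0}|F(\ve d+i\xi)|,\qquad W(\xi)=\sup_{\ve>0}\big|e^{-\vp(\ve d+i\xi)}\big| .
$$
The function $N^2W^{2\sigma}$ is homogeneous of degree $-n$. We show that it is locally integrable in $\R^n\setminus\{0\}$, and hence integrable on $\Sp$.

Write $\xi=\eta+td$, $\eta\perp d$. As a function of $t$, $F(\ve d+i\xi)$ is the Poisson integral of $\hat v=\hat v_0+\hat v_\infty$, where $\hat v_0$ is bounded and $\hat v_\infty\in H^{\sigma'}(\R^n)$. By the one-dimensional Sobolev embedding and the maximal theorem, $N$ belongs locally to $L_2(d\eta;L_q(dt))$ whenever $2\le q<\infty$ and $2/q>1-2\sigma$.

To estimate $W$, write $R=c+(1-2c)R_1$, $0\le R_1\le1$, in \eqref{rep1}. This gives
\begin{equation}\label{fact}
e^{\vp(d)-\vp(wd+i\eta)}=(w+ib_-)^{-c}(w+ib_+)^{-c}H(w)^{1-2c} .
\end{equation}
Here $\Re H>0$ for $\Re w>0$, and $wH(w)\to1$ at infinity. Outside the segment $-i[b_-,b_+]$, the function $H$ is holomorphic, with imaginary values on the imaginary axis. Hence $H(w)=\int(w+ib)^{-1}d\nu(b)$ for a probability measure $\nu$ on $[b_-,b_+]$. The maximal function $\sup_\ve|H(\ve+it)|$ is then bounded in weak $L_1$ by an absolute constant. By H\"older's inequality, $W$ is locally in $L_p(dt)$, uniformly in $\eta$, for $p<1/(1-c)$. By \eqref{hyp} and $c>0$, we can choose $p$ and $q$ with $2/q+2\sigma/p\le1$. This proves the integrability.

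Formula \eqref{fact} holds with any point of $K^*$ in place of $d$, and $w=1$ gives $|e^{-\vp(\zeta)}|\le e^{-\vp(\Re\zeta)}$. By \eqref{rep3}, $\vp$ increases on $K^*$ in the directions of $K^*$. Therefore $e^{-\vp}$ is bounded on $\ve d+T$ for each $\ve>0$. The same is true of $F$.

\paragraph{Step (iii)} Put
$$
f=e^{-\sigma\vp}F,\qquad E(\zeta)=\big(f(\zeta),f(\bar\zeta)\big),\qquad h(\xi)=2\sigma\Im\vp(i\xi).
$$
The functions $f$ and $E$ are holomorphic in $T$ and homogeneous of degrees $-\frac n2-i\tau$ and $-n$. Choose $\phi\in\D(K)$ with $\int\phi=1$, and let $\omega(\xi)=\hat\phi(\xi)-\hat\phi(2\xi)$. If $Y$ is homogeneous of degree $-n$ and integrable on $\Sp$, Frullani's formula gives
\begin{equation}\label{frul}
\int_{\R^n}Y\omega\,d\xi=\log2\int_{\Sp}Y\,dS .
\end{equation}
By the Paley--Wiener theorem for tubes \cite[Chapter III]{SW}, both $e^{-2\sigma\vp(\ve d+i\xi)}\omega(\xi)$ and $E(\ve d+i\xi)\omega(\xi)$ are Fourier transforms of Schwartz functions supported in $\ov K$.

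By \eqref{corr}, the first of them has zero integral against $|\hat v|^2$. Step (ii) allows us to let $\ve\to0$ by dominated convergence, and \eqref{frul} yields
\begin{equation}\label{id1}
\int_{\Sp}e^{-ih(\xi)}|f(i\xi)|^2\,dS=0 .
\end{equation}
The second converges in $L_1$ to $E(i\xi)\omega(\xi)$. The inverse Fourier transform of the limit is thus continuous and vanishes outside $K$. Fix $x_0\in\partial K\setminus\{0\}$. The line $\R x_0$ misses $K$, so the image of the measure $E(i\xi)\omega(\xi)\,d\xi$ under $\xi\mapsto\xi\cdot x_0$ is zero. By \eqref{frul},
\begin{equation}\label{id2}
\int_{\Sp\cap\{\xi\cdot x_0>0\}}E(i\xi)\,dS=0 .
\end{equation}

\paragraph{Step (iv)} Up to a null set, the hemisphere in \eqref{id2} is the union of $S^*=K^*\cap\Sp$ and of a set $\Sigma$ on which $\xi\cdot x$ changes sign for $x\in K$. The sphere consists of $\pm S^*$ and $\pm\Sigma$. The function $h$ is odd, and Definition~\ref{centre} gives $|h|\le\beta:=\pi\sigma(1-2c)$ on $\Sigma$. For $\xi\in S^*$, homogeneity gives
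$$
h(\xi)=\pi\sigma,\qquad|f(\pm i\xi)|^2=e^{\pm\pi\tau}|f(\xi)|^2,\qquad E(i\xi)=i^{-n}|f(\xi)|^2 .
$$
Put
$$
I=\int_{S^*}|f(\xi)|^2dS>0,\qquad I_\pm=\int_\Sigma\big||f(i\xi)|^2\pm|f(-i\xi)|^2\big|\,dS .
$$
By \eqref{id2}, $I\le\int_\Sigma|f(i\xi)||f(-i\xi)|\,dS$. The triangle inequality for integrals of plane vectors then gives
\begin{equation}\label{mink}
I_+^2\ge I_-^2+4I^2 .
\end{equation}
Let $\alpha=\pi(1-\sigma)$. Condition \eqref{hyp} says that $\beta<\alpha$. Since also $\beta<\pi-\alpha$, we have $0<\beta<\pi/2$. The real and imaginary parts of \eqref{id1} give
$$
I_+\cos\beta\le2I\cosh(\pi\tau)\cos\alpha,\qquad 2I\,|\sinh(\pi\tau)|\sin\alpha\le I_-\sin\beta .
$$
The first inequality forces $\alpha<\pi/2$. Hence $I_+<2I\cosh(\pi\tau)$ and $I_-\ge2I|\sinh(\pi\tau)|$, which contradicts \eqref{mink}.
\end{proof}

Lemma~\ref{examples} and Theorem~\ref{cone} now give the following statement.

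\begin{corollary}
For any cone, $\sigma_0(K)>\frac12$ if and only if $c(K)>0$. For a circular cone, $\sigma_0(K)\ge1$. For a polyhedral cone with $N$ edges, $\sigma_0(K)\ge\frac12+\frac1{2(N-1)}$. For the cone over a cube and $n\ge83$,
$$
2^{-n}\le\sigma_0(K)-\tfrac12\le2e^{-\lfloor(n-1)/41\rfloor}.
$$
Finally, $\sigma_0(K_\infty)=\frac12$.
\end{corollary}

\section{Boundary value problems on bounded convex domains}\label{S4}

\subsection{Well-posedness}
We use the weak settings of \cite[Section 3.2]{M1}. The space $\widetilde H^s(\Omega)$ is the closure of $\D(\Omega)$ in $H^s(\R^n)$. For $\frac12<s<\frac32$, it is identified with the functions from $H^s(\Omega)$ that have zero trace \cite[Theorems 2.7 and 2.9]{M1}. In this range the form $\Phi$ defines the bounded operators
\begin{equation}\label{ops}
A:\widetilde H^s(\Omega)\to H^{s-2}(\Omega),\qquad
\check A:H^s(\Omega)/\C^m\to\{f\in\widetilde H^{s-2}(\Omega):\ f\text{ annihilates }\C^m\}
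\end{equation}
of the Dirichlet and Neumann problems. For $\theta=0$ the next theorem is known, cf. \cite{Sav,Agr}. The proof is a variant of Savar\'e's difference method, in which the difference is replaced by a fractional power of the generator of dilations.

\begin{theorem}\label{wp}
Let $\Omega$ be a bounded convex domain, $A\in\A_\theta$ and $|s-1|<\frac12-\frac\theta\pi$. Then the operators \eqref{ops} are isomorphisms.
\end{theorem}
\begin{proof}
By the Lax--Milgram lemma and duality, we may assume that $s=1+\sigma$ with $\sigma>0$. We have $\|\phi\|_{H^{1-\sigma}(\Omega)/\C^m}\le C\|\nabla\phi\|_{H^{-\sigma}(\Omega)}$, see \cite{CM}. The closed subspace $\widetilde H^{1-\sigma}(\Omega)$ contains no non-zero constants, so on it the same inequality holds without the quotient. By the Hahn--Banach theorem, any right hand side in \eqref{ops} thus has the form $\phi\mapsto(F,\nabla\phi)_{L_2}$ with $F\in\widetilde H^\sigma(\Omega)$. Let $u\in V(\Omega)$ be the variational solution, and let $v$ be $\nabla u$ extended by zero. It suffices to prove that $v\in H^\sigma(\R^n)$.

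For $y\in\Omega$ consider the unitary group $(U^y_tg)(x)=e^{nt/2}g(y+e^t(x-y))$ in $L_2(\R^n)$. Take the upper sign in the Dirichlet case and the lower one in the Neumann case. By convexity, for $t\ge0$ the restriction of $U^y_{\pm t}v$ to $\Omega$ is the gradient of a function from $V(\Omega)$. Write $U^y_{\pm t}=e^{-itL}$ with $L$ self-adjoint. Then $(av-F,e^{-itL}v)_{L_2}=0$ for $t\ge0$. For $0<\ve<1$ the function
$$
b(\tau)=\Big(\frac{1+i\tau}{1+i\ve\tau}\Big)^{2\sigma}=\ve^{-2\sigma}\Big(1-\frac{1-\ve}{1+i\ve\tau}\Big)^{2\sigma}
$$
is the Fourier transform of a finite measure on $[0,\infty)$, as the binomial series shows. Hence $(av,b(L)v)_{L_2}=(F,b(L)v)_{L_2}$. The spectral projectors of $L$ commute with $a$, and $|\arg b|\le\pi\sigma$. Therefore
$$
\cos(\pi\sigma+\theta)\,\big\||b|^{1/2}(L)v\big\|^2\le C\,\big\||b|^{1/2}(L)F\big\|\,\big\||b|^{1/2}(L)v\big\| ,
$$
where the norms are those of $L_2(\R^n)$. The cosine is positive by hypothesis. Since $L$ is a first order differential operator and $F$ has compact support, interpolation gives $(1+L^2)^{\sigma/2}F\in L_2$. Letting $\ve\to0$, we obtain $(1+L^2)^{\sigma/2}v\in L_2$, that is,
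$$
\int_{-1}^1\|U^y_tv-v\|^2\,|t|^{-1-2\sigma}dt<\infty\qquad\forall\,y\in\Omega .
$$
The product $U_t^yU_{-t}^{y'}$ is the translation by $(1-e^{-t})(y'-y)$. So the same integral is finite for translations in $n$ independent directions, and $v\in H^\sigma(\R^n)$.
\end{proof}

\subsection{Sharpness of the range}
For a cone $K$ and $d\in K^*$, the set $\Omega_K=\{x\in K:\ d\cdot x<1\}$ is a bounded convex domain. It is a polytope if $K$ is polyhedral. The solution with right hand side $f$ means a function $u\in V(\Omega_K)$ such that $\Phi(u,\phi)=(f,\phi)_{L_2}$ for all $\phi\in V(\Omega_K)$.

\begin{lemma}\label{bounded}
Let $A\in\A_\theta$ have an exponent in $K$ with real part $\sigma<n/2$, and let $\Omega=\Omega_K$. There is $f\in\D(\Omega)$ with mean zero, for which the solution satisfies
\begin{equation}\label{low}
\|\nabla u\|_{L_2(K^\rho)}\ge c_0\rho^\sigma,\qquad K^\rho=K\cap\{\rho<|x|<2\rho\},
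\end{equation}
with some $c_0>0$ and all small $\rho$. Consequently, $\nabla u\notin L_{2n/(n-2\sigma)}(\Omega)$ and $u\notin H^{1+\sigma}(\Omega)$. If $2\sigma<n-2$, then also $u\notin L_{2n/(n-2-2\sigma)}(\Omega)$.
\end{lemma}
\begin{proof}
Take $u^*$ from Lemma~\ref{dual}, and fix $R$ so small that $K\cap\{|x|<4R\}\subset\Omega$. The functional $\phi\mapsto\Phi((1-\chi_{R/2})\phi,\chi_Ru^*)$ is bounded on $V(\Omega)$, and in the Neumann case it vanishes on constants. Hence it equals $\Phi(\phi,w_1)$ for some $w_1\in V(\Omega)$. By the equation for $u^*$, the function $w=\chi_Ru^*-w_1$ satisfies $\Phi(\phi,w)=0$ for all $\phi\in V(\Omega)$ vanishing near the origin. Homogeneity of $u^*$ and Sobolev's inequality for $w_1$ give
$$
\rho^{-1}\|w\|_{L_2(K^\rho)}+\|\nabla w\|_{L_2(K^\rho)}\le C\rho^{-\sigma}.
$$
Since $\nabla w\notin L_2(\Omega)$, the function $w$ is not constant. Choose $f\in\D(\Omega)$ with mean zero and $(f,w)_{L_2}\ne0$.

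Let $b_\rho=0$ in the Dirichlet case, and let $b_\rho$ be the mean of $u$ over $K^\rho$ in the Neumann case. For small $\rho$,
$$
(f,w)_{L_2}=\Phi\big(u,(1-\chi_\rho)w\big)-\Phi\big((1-\chi_\rho)(u-b_\rho),w\big).
$$
Only the terms containing $\nabla\chi_\rho$ survive on the right. By Poincar\'e's inequality they are bounded by $C\rho^{-\sigma}\|\nabla u\|_{L_2(K^\rho)}$, which proves \eqref{low}.

By H\"older's inequality, the norms of $\nabla u$ in $L_{2n/(n-2\sigma)}(K^\rho)$ stay away from zero as $\rho\to0$. Thus $\nabla u\notin L_{2n/(n-2\sigma)}(\Omega)$, and this space contains $H^\sigma(\Omega)$. Finally, $f$ vanishes near the origin, so Caccioppoli's inequality and \eqref{low} bound the $L_2$ norm of $u$ on $K\cap\{\rho/2<|x|<4\rho\}$ from below by a multiple of $\rho^{1+\sigma}$. The last claim follows in the same way.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
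Let $n\ge10^6$. There is a bounded convex domain $\Omega\subset\R^n$ with the following property, for each of the Dirichlet and Neumann problems. For any $\theta\in[0,\pi/2)$ and any $s>\frac32-\frac\theta\pi$, there are a system $A\in\A_\theta$ with real coefficients and a real $f\in\D(\Omega)$ with mean zero, such that the solution does not belong to $H^s(\Omega)$. For $\theta=0$ the coefficient matrix is real, symmetric and positive definite.

If $\theta$ and $s$ are given in advance, then $\Omega$ can be taken to be a convex polytope.
\end{theorem}
\begin{proof}
Take $\Omega=\Omega_K$ with $K=K_\infty$ from Theorem~\ref{cone}. For the last statement, take $K=K_J$ with $J>4$ so large that $(\frac12-\frac\theta\pi)/(1-2^{4-J})<s-1$. We may assume that $s<2$. By Theorem~\ref{upper}, some $A\in\A_\theta$ has an exponent with real part $\sigma<s-1$, and Lemma~\ref{bounded} gives $f$.

To obtain real coefficients, regard $\Re u$ and $\Im u$ as $2m$ unknowns. The matrix of the resulting real system is unitarily equivalent to $a\oplus\bar a$, so it is $\theta$-sectorial.
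\end{proof}

\subsection{Co-normal derivatives and the $L_p$ problems}
For $u\in H^1(\Omega)$ with $Au=f\in L_2(\Omega)$, the canonical co-normal derivative $T^+u\in H^{-1/2}(\pO)$ is determined by the first Green identity, see \cite[Section 3.3]{M1}. We denote the non-tangential maximal function by $\mathcal N$.

\begin{corollary}
Let $n\ge10^6$ and $\ve>0$. Each of the following occurs for some system with real constant coefficients, both on the domain of Theorem~\ref{main} and on a suitable convex polytope.

(i) The system is in $\A_0$, and a solution of the Dirichlet problem with $f\in\D(\Omega)$ has $T^+u\notin L_{2+\ve}(\pO)$. For any $\theta>0$, the same occurs in $\A_\theta$ with $T^+u\notin L_2(\pO)$.

(ii) The system is in $\A_0$, and a solution $u_0\in H^1(\Omega)$ of $Au_0=0$, whose trace is the restriction of a function from $C^\infty(\R^n)$, satisfies
$$
\mathcal Nu_0\notin L_{\frac{2(n-1)}{n-3}+\ve}(\pO),\qquad\mathcal N(\nabla u_0)\notin L_{2+\ve}(\pO).
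$$

(iii) The system is in $\A_0$, and a solution $u_0\in H^1(\Omega)$ of $Au_0=0$ with $T^+u_0\in L_\infty(\pO)$ satisfies $\mathcal N(\nabla u_0)\notin L_{2+\ve}(\pO)$.
\end{corollary}
\begin{proof}
Take $u$ from the proof of Theorem~\ref{main}, with $s$ close to $\frac32-\frac\theta\pi$.

(i) The zero extension of $u$ satisfies $Au=f+\gamma^*T^+u$ in $\R^n$, where $\gamma^*$ is the adjoint of the trace operator. Suppose that $T^+u\in L_p(\pO)$, $p>1$. By the Sobolev trace inequality, the right hand side is in $W_q^{-1}(\R^n)$ with $q=pn/(n-1)$. Interior elliptic regularity then gives $\nabla u\in L_q(\Omega)$. By Lemma~\ref{bounded}, this requires $p<2(n-1)/(n-2\sigma)$, and both claims follow.

(ii), (iii) Let $u$ solve the Dirichlet or the Neumann problem, respectively. Subtract from it the volume potential of $f$, which belongs to $C^\infty(\R^n)$, and call the result $u_0$. Apply Lemma~\ref{bounded} and the inequality $\|g\|_{L_{pn/(n-1)}(\Omega)}\le C\|\mathcal Ng\|_{L_p(\pO)}$, see e.g. \cite{HMT}, to $g=u_0$ and $g=\nabla u_0$.
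\end{proof}

Thus, in these dimensions, the upper exponents in the theorems of \cite{Sh1,Sh2} cannot be raised by a fixed amount, even for convex polytopes.

\begin{remark}
For non-Hermitian systems, Theorem~\ref{upper} is informative in low dimensions too. By Lemma~\ref{examples}(i), $\sigma_\theta(K)\le3(\frac12-\frac\theta\pi)$ for an octant in $\R^3$. Hence on a tetrahedron there are solutions with $f\in\D(\Omega)$ outside $H^{3/2}(\Omega)$ when $\theta>\pi/3$. For any given $s>1$, there are such solutions outside $H^s(\Omega)$ when $\theta$ is close enough to $\pi/2$.
\end{remark}

\appendix
\section{APPENDIX}

The following is the Gilbert--Varshamov argument, applied simultaneously to a code and to its dual.

\begin{lemma}\label{code}
For $k\ge100$ there is a set $\Gamma=-\Gamma\subset\{-1,1\}^k$ whose distinct elements differ in at least $k/10$ places, and on which any $k/10$ or fewer coordinates are independent and have mean zero.
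\end{lemma}
\begin{proof}
Let $\Gamma$ be the group generated, under coordinatewise multiplication, by $(-1,\dots,-1)$ and by $r=\lfloor k/2\rfloor$ independent, uniformly distributed sign vectors. By the entropy bound, there are at most $2^{0.47k}$ sets $I\subset\{1,\dots,k\}$ with $|I|\le k/10$.

A non-empty product of the random generators is uniformly distributed. So the probability that some such product, or its negative, has at most $k/10$ negative coordinates does not exceed $2^{r+1-0.53k}$. The probability that one of the characters $\prod_{i\in I}g_i$, $0<|I|\le k/10$, is trivial on $\Gamma$ does not exceed $2^{0.47k-r}$. The sum of these probabilities is at most $4\cdot2^{-0.03k}<1$. For a choice avoiding both events, the distance property holds and all the characters in question have mean zero, which gives the independence.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Agr} M.S. Agranovich, Regularity of variational solutions to linear boundary value problems in Lipschitz domains, Funct. Anal. Appl. 40 (2006) 313--329.
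\bibitem{BBP} G.P. Barker, A. Berman, R.J. Plemmons, Positive diagonal solutions to the Lyapunov equations, Linear Multilinear Algebra 5 (1978) 249--256.
\bibitem{CM} M. Costabel, A. McIntosh, On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, Math. Z. 265 (2010) 297--320.
\bibitem{DKV} B.E.J. Dahlberg, C.E. Kenig, G.C. Verchota, Boundary value problems for the systems of elastostatics in Lipschitz domains, Duke Math. J. 57 (1988) 795--818.
\bibitem{Gao} W. Gao, Layer potentials and boundary value problems for elliptic systems in Lipschitz domains, J. Funct. Anal. 95 (1991) 377--399.
\bibitem{GS} J. Geng, Z. Shen, Neumann problems for the Stokes equations in convex domains, arXiv:2410.16650.
\bibitem{GGK} I. Gohberg, S. Goldberg, M.A. Kaashoek, Classes of Linear Operators, Vol. I, Birkh\"auser, Basel, 1990.
\bibitem{Gr} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, Boston, 1985.
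\bibitem{Gu} O. G\"uler, Hyperbolic polynomials and interior point methods for convex programming, Math. Oper. Res. 22 (1997) 350--377.
\bibitem{HSF} K. He, J. Saunderson, H. Fawzi, Operator convexity along lines, self-concordance, and sandwiched R\'enyi entropies, arXiv:2502.05627.
\bibitem{HMT} S. Hofmann, M. Mitrea, M. Taylor, Singular integrals and elliptic boundary problems on regular Semmes--Kenig--Toro domains, Int. Math. Res. Not. (2010) 2567--2865.
\bibitem{KMR} V.A. Kozlov, V.G. Maz'ya, J. Rossmann, Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations, Amer. Math. Soc., Providence, 2001.
\bibitem{MM} S. Mayboroda, V. Maz'ya, Boundedness of the Hessian of a biharmonic function in a convex domain, Comm. Partial Differential Equations 33 (2008) 1439--1454.
\bibitem{MP} Q. Miao, F. Peng, The $L^p$ Neumann problem for the Stokes system in nonsmooth domains, arXiv:2607.15042.
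\bibitem{M1} S.E. Mikhailov, Traces, extensions and co-normal derivatives for elliptic systems on Lipschitz domains, J. Math. Anal. Appl. 378 (2011) 324--342.
\bibitem{M2} S.E. Mikhailov, Solution regularity and co-normal derivatives for elliptic systems with non-smooth coefficients on Lipschitz domains, J. Math. Anal. Appl. 400 (2013) 48--67.
\bibitem{Sav} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998) 176--201.
\bibitem{Sh1} Z. Shen, The $L^p$ Dirichlet problem for elliptic systems on Lipschitz domains, Math. Res. Lett. 13 (2006) 143--159.
\bibitem{Sh2} Z. Shen, The $L^p$ boundary value problems on Lipschitz domains, Adv. Math. 216 (2007) 212--254.
\bibitem{SW} E.M. Stein, G. Weiss, Introduction to Fourier Analysis on Euclidean Spaces, Princeton University Press, Princeton, 1971.
\end{thebibliography}
\end{document}
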